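\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ub}{\overline U}
\newcommand{\sect}[1]{\par\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\pt}[1]{\par\medskip{\bf #1}}
\newcommand{\done}{~$_\blacksquare$}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Domes in all dimensions and}
\centerline{\Large\bf the homology of the unit-distance complex}

\vskip25pt

{\footnotesize
\centerline{\bf Abstract}
\medskip

We solve the analogue of Kenyon's dome problem in every dimension and codimension. For $k<d$, all closed $k$-dimensional polyhedra made of unit regular simplices in $\R^d$ bound polyhedra made of unit regular simplices if and only if $d\geqslant2k+2$. Below this threshold there is an embedded sphere that has no dome, orientable or not. As an application of the method, we answer a question of Piterman and Welker about unitary frame complexes in the negative for all global fields.\par}

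\vskip15pt

\sect{1.~Introduction}

A dome over a closed polygon with unit edges in $\R^3$ is a surface made of unit equilateral triangles, possibly self-intersecting, whose boundary is the polygon. R.~Kenyon asked whether a dome always exists (see \cite[Question 1.1]{GP}). Glazyrin and Pak \cite{GP} showed, using places of fields, that a rhombus with algebraically independent diagonals has none. For orientable domes, Anan$'$in and Korshunov \cite{AK} established a symplectic obstruction conjectured by Agol, and Miranda \cite{Mi} extended it to cobordisms between polygons.

The question makes sense for $k$-dimensional polyhedra in $\R^d$. The unit regular simplices of $\R^d$ form a simplicial complex, called the unit-distance complex in \cite{Ka}. Closed polyhedra are its cycles, and those that admit domes are its boundaries. So the general problem is to find the degrees in which this complex has homology. As far as we know, the existing work on domes is confined to $k=1$, $d=3$.

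We give a complete answer. The unit-distance complex of $\R^d$ is $(\lfloor d/2\rfloor-1)$-connected, and its reduced homology, over any nonzero ring, is nonzero exactly in the degrees $\lfloor d/2\rfloor,\dots,d-1$ (Theorem 4.5). Geometrically, for $d\geqslant2k+2$ every equilateral $k$-sphere bounds an equilateral ball. For $k<d\leqslant2k+1$ an explicit embedded cross-polytope bounds nothing.

Domes are constructed by comparison with an auxiliary complex of \emph{small sets}, that is, of finite sets lying on small spheres. The auxiliary complex is the nerve of a hyperplane arrangement in a convex domain, which makes it highly connected. The common neighbours of a small set form a round sphere of lower dimension, so an induction is possible. The comparison is a nerve argument of the kind used in homological stability \cite{MK}.

The obstruction comes from sending some vertices to infinity in the complex conformal compactification of $\R^d$. The link of such a vertex maps to the compactified complex of a space of dimension $d-2$. This turns a dome of type $(k,d)$ into one of type $(k-1,d-2)$. After several steps we reach codimension one, where an arithmetic argument applies. In $\R^3$, this degeneration to a line is due to Gallet, Grasegger, Legersk\'y, and Schicho \cite{GGLS}, who used it for flexible surfaces. We are able to iterate it because we keep the points at infinity as vertices. The number $\lfloor d/2\rfloor$ also occurs in Gaifullin's work on places and clique complexes \cite{Ga}.

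In Section 5 we extend the isotropy theorem of \cite{AK} to equilateral polyhedra with $k<d\leqslant2k+1$. It follows that in $\R^{2k+1}$ no bounded number of vertices suffices to represent all oriented cobordism classes. Section 6 contains the application to frame complexes.

\sect{2.~The complex $U(X)$ of regular simplices and the complex $Y(X)$ of small sets}

This section introduces the two complexes and determines the connectivity of the second. From now on we rescale so that \emph{all edges have length $\sqrt2$}. In this way orthonormal vectors span a regular simplex of the right size.

\pt{2.1.~Definition.} Two points of a euclidean space are \emph{adjacent} if $|x-y|^2=2$. For a subset $X$ of a euclidean space, $U(X)$ is the abstract simplicial complex whose simplices are the finite sets of pairwise adjacent points of $X$. For $\sigma\subset X$, let $N(\sigma)$ be the set of points of $X$ adjacent to all points of $\sigma$. In particular, $N(\varnothing)=X$.

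\pt{2.2.~Polyhedra and domes.} Fix a nonzero commutative ring $A$. We use augmented oriented simplicial chains over $A$ and write simplices as exterior products $x_0\wedge\dots\wedge x_k$ of their vertices. A \emph{closed $k$-polyhedron} is a $k$-cycle $Z$ of $U(\R^d)$. A \emph{dome} over $Z$ is a chain $c$ of $U(\R^d)$ with $\partial c=Z$.

Call a map of a simplicial complex to $\R^d$ \emph{equilateral} if it is affine on the simplices and sends every edge to a segment of length $\sqrt2$. An equilateral map of a compact triangulated manifold gives a dome over its boundary for $A=\Z/2$, and also for $A=\Z$ if the manifold is oriented. Hence the absence of domes over $\Z/2$ excludes manifolds of every topological type. Domes are never required to be embedded.

\pt{2.3.~Definition.} An \emph{admissible space} of dimension $m\geqslant0$ is either $\R^m$ or a round $m$-sphere of radius $\rho\geqslant1$. A nonempty finite set is \emph{small} if its points are at one and the same distance $R<1$ from some point $z$. The small subsets of $X$ form a simplicial complex $Y(X)$.

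Projecting $z$ to the affine hull of the set does not increase $R$, so smallness does not depend on the ambient space. Every $q$-simplex of $U(X)$ is small, with $R^2=q/(q+1)$.

\pt{2.4.~Lemma.} {\sl Let $X$ be admissible of dimension $m$, and let $\sigma\subset X$ be small with $|\sigma|\leqslant m$. Then $N(\sigma)$ is an admissible sphere of dimension at least $m-|\sigma|$.}

\pt{Proof.} Take $z$ in the affine hull of $\sigma$, and let $T$ be the direction space of this hull. If $X=\R^m$, then $N(\sigma)$ is the sphere in $z+T^\perp$ with centre $z$ and squared radius $2-R^2>1$.

Let $X$ be the sphere of radius $\rho$ centred at $0\in\R^{m+1}$. Then $z\perp T$ and $|z|^2=\rho^2-R^2>\rho^2-1\geqslant0$. Two points of $X$ are adjacent when their inner product is $\rho^2-1$. So $N(\sigma)$ is cut out of $X$ by the conditions $x\perp T$ and $\langle x,z\rangle=\rho^2-1$. Its squared radius is
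$$\rho^2-\frac{(\rho^2-1)^2}{\rho^2-R^2}\geqslant\rho^2-(\rho^2-1)=1.$$
In both cases the dimension is $m-\dim T-1\geqslant m-|\sigma|$.\done

\pt{2.5.~Small sets and hyperplanes.} To an admissible $X$ of dimension $m\geqslant1$ we attach affine functions $\ell_x$ on $\R^{m+1}$, $x\in X$, and convex sets $B\subset\Omega\subset\R^{m+1}$, with $B$ closed and $\Omega$ open. For $X=\R^m$ we write points of $\R^{m+1}$ as $(z,h)$ and put
$$\ell_x(z,h):=2\langle x,z\rangle-|x|^2-h,\qquad B:=\{h\geqslant|z|^2\},\qquad\Omega:=\{h>|z|^2-1\}.$$
For the sphere of radius $\rho$ centred at $0$ we put
$$\ell_x(w):=\langle x,w\rangle-1,\qquad B:=\{\rho|w|\leqslant1\},\qquad\Omega:=\{(\rho^2-1)|w|^2<1\}.$$
Let $H_x:=\{\ell_x=0\}$. Viewed as an equation in $x$, the condition $\ell_x=0$ defines a sphere of squared radius $|z|^2-h$ in the first case and $\rho^2-|w|^{-2}$ in the second. The following properties are immediate in both cases.

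\smallskip

$(i)$ A finite nonempty $\sigma\subset X$ is small if and only if $\Omega\cap\bigcap_{x\in\sigma}H_x\ne\varnothing$.

$(ii)$ We have $\ell_x\leqslant0$ on $B$. The hyperplane $H_x$ touches $B$ at a single point, and different $x$ give different points.

$(iii)$ For $w\notin B$, the set $\{x\mid\ell_x(w)>0\}$ is a nonempty open round ball in $X$. It determines $w$, and its closure is $\{x\mid\ell_x(w)\geqslant0\}$.

$(iv)$ The shell $\Omega\smallsetminus B$ is homeomorphic to $X\times\R$, hence is $(m-1)$-connected.

\smallskip

It follows that \emph{any $w\notin B$ is strictly separated from any $w'\ne w$ by some $H_x$}. If $w'\in B$, then by $(ii)$ all but at most one $x$ in the ball of $w$ will do. If $w'\notin B$, the two balls are distinct, so one of them has a point outside the closure of the other.

\pt{2.6.~Proposition.} {\sl If $X$ is admissible of dimension $m$, then $Y(X)$ is $(m-1)$-connected.}

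\pt{Proof.} The complex is nonempty, so we may assume $m\geqslant1$.

{\bf Step 1.} For a finite $P\subset X$, put $H_P:=\Omega\cap\bigcup_{x\in P}H_x$. By $(i)$, the complex $Y(P)$ is the nerve of the cover of $H_P$ by the convex sets $\Omega\cap H_x$. For each small $\sigma\subset X$ choose, once and for all, a point $w_\sigma\in\Omega\cap\bigcap_{x\in\sigma}H_x$. Send the barycentre of $\sigma$ to $w_\sigma$ and extend affinely over the barycentric subdivision. This gives a map $a:Y(P)\to H_P$ that takes the dual block of each $\sigma$ into the corresponding convex intersection. By the nerve theorem (see \cite[\S10]{Bj}), $a$ is a homotopy equivalence. These maps are compatible with enlarging $P$.

A map $f:S^j\to Y(X)$, $j\leqslant m-1$, lands in $Y(P_0)$ for some finite $P_0$. It suffices to contract $a\circ f$ in $H_P$ for some finite $P\supset P_0$.

{\bf Step 2.} By $(ii)$, the set $H_{P_0}\cap B$ is finite, and near each of its points $H_{P_0}$ is an $m$-disk. As $j<m$, the map $a\circ f$ is homotopic in $H_{P_0}$ to a map $f'$ that avoids $B$. By $(iv)$, the map $f'$ contracts inside a compact set $E\subset\Omega\smallsetminus B$.

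Take a bounded open $V\supset E$ whose closure lies in $\Omega$. Each pair in $E\times\partial V$ is strictly separated by some $H_x$. By compactness, a finite set $P\supset P_0$ of points $x$ suffices for all pairs. A closed chamber of the arrangement $\{H_x\}_{x\in P}$ that meets $E$ therefore misses $\partial V$, and so lies in $V$. Such chambers form a finite polytopal complex $\Pi$ with $E\subset\Pi\subset\Omega$, whose $m$-skeleton is $\Pi\cap H_P$. The map $f'$ lands in this skeleton and contracts in $\Pi$. Since $j+1\leqslant m$, it contracts in the skeleton by cellular approximation.\done

\pt{2.7.~Carriers.} We recall the carrier lemma, which is proved by extending maps cell by cell (see \cite[Lemma 10.1]{Bj}). Suppose that to every cell $e$ of a finite polytopal complex we assign a nonempty subcomplex $C(e)$ of some target complex, with $C(e')\subset C(e)$ for $e'\subset e$. A map is \emph{carried} by $C$ if it sends each $e$ into $C(e)$. If every $C(e)$ is $(\dim e-1)$-connected, then a carried map exists. If every $C(e)$ is $(\dim e)$-connected, then any two carried maps are homotopic.

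\sect{3.~The compactified complex and its links at infinity}

In this section $F$ is a field of characteristic zero, and $F^d$ carries the bilinear form $\langle x,x'\rangle=\sum x_jx'_j$. The quadric below is the classical M\"obius model. For $d=3$ and finite points, the projection in 3.3 is the one of \cite[\S1]{GGLS}.

\pt{3.1.~Definition.} The vertices of the complex $\Ub_d(F)$ are the points $[t:x:s]\in\mathbb P^{d+1}(F)$, where $t,s\in F$ and $x\in F^d$, that satisfy the first of the equations
$$\langle x,x\rangle=2ts,\qquad\qquad ts'+t's-\langle x,x'\rangle=tt'.\leqno{\mathbf{(3.1.1)}}$$
Two distinct vertices are adjacent if they satisfy the second equation. The simplices are the finite sets of pairwise adjacent vertices.

A vertex with $t\ne0$ is \emph{finite}. It has the form $[1:x:\frac12\langle x,x\rangle]$, and we identify it with $x\in F^d$. For finite vertices, adjacency reads $\langle x-x',x-x'\rangle=2$. Thus $U(\R^d)\subset\Ub_d(\mathbb C)$.

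\pt{3.2.~Reduction.} Let $\mathcal O\subset\mathbb C$ be a valuation ring with residue field $F$. Every point of a complex projective space has homogeneous coordinates in $\mathcal O$, one of which is a unit. Reducing them gives a well-defined point over $F$. The equations (3.1.1) are homogeneous in each point, so we get a simplicial map $\Ub_d(\mathbb C)\to\Ub_d(F)$. It may identify adjacent vertices. As usual, the induced chain map sends the collapsed simplices to zero.

\pt{3.3.~The link of a point at infinity.} Suppose that $d\geqslant2$ and that $F$ contains $i=\sqrt{-1}$. Put $\nu:=(1,-i,0,\dots,0)$ and $S:=[0:\nu:0]$. A vertex $[t:x:s]\ne S$ is adjacent to $S$ exactly when $\langle x,\nu\rangle=0$. This means that $x=\lambda\nu+y$, where $y\in F^{d-2}$ is formed by the last $d-2$ coordinates. The term $\lambda\nu$ contributes nothing to the inner products of such vectors. Also, $(t,y,s)\ne0$ because the vertex is not $S$. Hence
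$$\pi:[t:x:s]\mapsto[t:y:s]$$
is a simplicial map from the link of $S$ to $\Ub_{d-2}(F)$.

Every chain of $\Ub_d(F)$ can be uniquely written as $c=S\wedge c_1+c_2$, where $c_1$ and $c_2$ do not involve $S$. The chain $c_1$ lies in the link, and we define $\Lambda(c):=\pi_*c_1$.

\pt{3.4.~Lemma.} {\sl We have $\Lambda\partial=-\partial\Lambda$. In particular, $\Lambda$ takes boundaries to boundaries.}

\pt{Proof.} Indeed, $\partial c=-S\wedge\partial c_1+(c_1+\partial c_2)$, and the chain in parentheses does not involve $S$.\done

\medskip

Let $e_1,\dots,e_n$ be the standard basis of $F^n$, and let $\bar e_j$ denote the vertex $-e_j$. The boundary of the regular cross-polytope is the $(n-1)$-cycle
$$\Diamond_n:=(e_1-\bar e_1)\wedge\dots\wedge(e_n-\bar e_n).$$
The next lemma rests on the arithmetic of reflections in the facets of a regular simplex, as does \'Swierczkowski's theorem on chains of tetrahedra \cite{Sw}.

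\pt{3.5.~Lemma.} {\sl For $n\geqslant1$, the cycle $\Diamond_n$ is not a boundary in $\Ub_n(F)$.}

\pt{Proof.}

{\bf Step 1.} Let $v_1,\dots,v_n$ be pairwise adjacent finite vertices. The Gram determinant of the vectors $v_j-v_n$, $j<n$, equals $n\ne0$. So the $v_j$ span an affine hyperplane whose normal line is not isotropic. If $[0:x:s]$ were adjacent to all the $v_j$, then $\langle x,v_j\rangle=s$ for all $j$. The vector $x$ would be both normal and isotropic, which forces $x=0$ and $s=0$.

Hence all common neighbours of the $v_j$ are finite. They lie on the normal line through the barycentre, at squared distance $(n+1)/n$ from it. If $v$ is one of them, the only other one is
$$v'=\tfrac2n(v_1+\dots+v_n)-v.\leqno{\mathbf{(3.5.1)}}$$

{\bf Step 2.} Suppose that $\partial c=\Diamond_n$. Then $c$ involves a simplex $\Delta=\{e_1,\dots,e_n,p\}$. Call an $n$-simplex \emph{reachable} if it is joined to $\Delta$ by a sequence of $n$-simplices in which consecutive ones share a facet. By Step 1, the vertices of reachable simplices are finite, and their barycentric coordinates with respect to $\Delta$ lie in $\Z[2/n]$.

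Let $c'$ be the reachable part of $c$. A reachable simplex shares no facet with an unreachable one. Therefore $\partial c'$ is the sum of some of the terms of $\Diamond_n$, including $e_1\wedge\dots\wedge e_n$. No proper nonempty sum of these terms is a cycle, so $\partial c'=\Diamond_n$. In particular, $\bar e_1$ is a vertex of a reachable simplex.

{\bf Step 3.} We have $p=(u,\dots,u)$ with $nu^2-2u=1$. So $h:=nu-1$ satisfies $h^2=n+1$. Write $-e_1=\mu p+\sum\lambda_je_j$ with $\mu+\sum\lambda_j=1$. Then
$$\mu=-2/h,\qquad\lambda_j=-\mu u\quad\text{for }j\geqslant2.$$
Since $\mu\in\Z[2/n]$, the number $h$ is rational, hence an integer. It is coprime to $n$, so it divides $2$. This leaves only $n=3$ and $h=\pm2$.

In that case $\mu=\mp1$ and $u\in\{1,-1/3\}$, so $\mu,\lambda_2,\lambda_3$ are all odd in $\Z[1/3]$. But for $n=3$ formula (3.5.1) gives $v'\equiv v$ modulo $2$ in barycentric coordinates. Thus a vertex of a reachable simplex has exactly one odd coordinate, a contradiction.\done

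\sect{4.~Proofs of the main theorems}

We begin with the existence of domes. The induction requires spheres as well as $\R^m$.

\pt{4.1.~Theorem.} {\sl If $X$ is admissible of dimension $m\geqslant2k+2$, then $U(X)$ is $k$-connected.}

\pt{Proof.} We use induction on $k$. For $k=-1$ the claim is that $X\ne\varnothing$. Let $k\geqslant0$, and let $K\subset U(X)$ be a finite subcomplex of dimension at most $k$. We have to show that the inclusion $\iota:K\to U(X)$ is null-homotopic.

{\bf Step 1.} Let $L$ be the order complex of the poset of all simplices of $K$, including the empty one. For $\tau\in K$, let $L_\tau\subset L$ be the order complex of the simplices containing $\tau$. Both are cones, and
$$\dim L\leqslant k+1,\qquad\dim L_\tau\leqslant k-\dim\tau.$$
By Lemma 2.4, each $N(\tau)$ is admissible of dimension at least $m-k-1\geqslant k+1$. By Proposition 2.6, each $Y(N(\tau))$ is $k$-connected. Assign to a simplex $\tau_0\subset\dots\subset\tau_l$ of $L$ the carrier $Y(N(\tau_0))$. By 2.7, there is a map $L\to Y(X)$ sending each $L_\tau$ into $Y(N(\tau))$.

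A simplicial approximation has the same property. So, after subdividing $L$ and keeping the notation, we have a simplicial map $p:L\to Y(X)$ such that
$$\tau\subset N(p(\sigma))\quad\text{for every simplex }\sigma\text{ of }L_\tau.\leqno{\mathbf{(4.1.1)}}$$

{\bf Step 2.} For a vertex $\sigma$ of $L$, let $C(\sigma)$ be the closed star of $p(\sigma)$ in $U(X)$. For a simplex $\sigma$ of positive dimension, let $C(\sigma):=U(N(p(\sigma)))$. These complexes decrease as $\sigma$ increases.

We claim that $C(\sigma)$ is $(k-j)$-connected, where $j=\dim\sigma$. For $j=0$ it is a cone. For $1\leqslant j\leqslant k+1$, the set $p(\sigma)$ is small and has at most $j+1\leqslant m$ points. By Lemma 2.4, $N(p(\sigma))$ is admissible of dimension at least
$$m-j-1\geqslant2k+1-j\geqslant2(k-j)+2,$$
and the induction hypothesis applies.

To a simplex $e=(\sigma_0\subset\dots\subset\sigma_l)$ of the barycentric subdivision of $L$ assign the carrier $C(\sigma_0)$. Since $l\leqslant k+1-\dim\sigma_0$, there is a carried map $g:L\to U(X)$.

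{\bf Step 3.} Consider
$$W:=\bigcup_{\varnothing\ne\tau\in K}\tau\times L_\tau\subset K\times L$$
with its projections $\pi_1:W\to K$ and $\pi_2:W\to L$. The space $W$ is built by attaching $\tau\times L_\tau$ along $\partial\tau\times L_\tau$ in the order of increasing dimension of $\tau$, just as $K$ is built by attaching $\tau$ along $\partial\tau$. All $L_\tau$ are contractible. By the gluing lemma, $\pi_1$ is a homotopy equivalence.

Decompose $W$ into cells $\tau\times e$, where $e=(\sigma_0\subset\dots\subset\sigma_l)$ lies in the barycentric subdivision of $L_\tau$. The map $g\circ\pi_2$ sends such a cell into $C(\sigma_0)$. By (4.1.1), so does $\iota\circ\pi_1$. Moreover,
$$\dim(\tau\times e)\leqslant\dim\tau+\dim L_\tau-\dim\sigma_0\leqslant k-\dim\sigma_0.$$
By 2.7, the two maps are homotopic. The map $g\circ\pi_2$ factors through the cone $L$. Hence $\iota\circ\pi_1$ is null-homotopic, and so is $\iota$.\done

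\pt{4.2.~Corollary.} {\sl Let $d\geqslant2k+2$. Every equilateral map of a PL triangulated $k$-sphere to $\R^d$ extends to an equilateral map of a PL triangulated $(k+1)$-ball with the same boundary triangulation.}

\pt{Proof.} We use \cite[Theorem 2.4]{GRW} in the following form. Suppose that a simplicial complex is $k$-connected and that the link of each $q$-simplex is $(k-q-1)$-connected. Then a simplicial map from a PL $k$-sphere to this complex that is injective on each simplex extends to such a map from a PL ball, without subdividing the sphere.

In $U(\R^d)$ the link of a $q$-simplex $\tau$, $q\leqslant k$, is $U(N(\tau))$. Here $N(\tau)$ is admissible of dimension at least $d-q-1\geqslant2(k-q-1)+2$. So both hypotheses follow from Theorem 4.1.\done

\pt{4.3.~Bent cross-polytopes.} Let $k<d\leqslant2k+2$, and put
$$r:=d-k-1,\qquad n:=2k+2-d.$$
Then $\R^d=(\R^2)^r\oplus\R^n$ and $r+n=k+1$. Fix $\theta$ with $\cos\theta$ transcendental. In the $j$-th copy of $\R^2$ take the points $a_j:=(1,0)$ and $b_j:=(\cos\theta,\sin\theta)$. Orthogonal unit vectors are adjacent, so
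$$Z_{k,d}:=(b_1-a_1)\wedge\dots\wedge(b_r-a_r)\wedge\Diamond_n$$
is a closed $k$-polyhedron with vertices on the unit sphere. Here $\Diamond_0$ is the empty simplex. There is a linear map $\R^d\to\R^{k+1}$ sending the $k+1$ pairs of vertices to the $k+1$ pairs of opposite basis vectors. It takes $Z_{k,d}$ simplicially onto the boundary of the regular cross-polytope. Hence $Z_{k,d}$ is an embedded $k$-sphere.

\pt{4.4.~Theorem.} {\sl If $k<d\leqslant2k+1$, then $Z_{k,d}$ has no dome, for any coefficient ring $A$.}

\pt{Proof.} The number $q:=e^{i\theta}$ is transcendental. By Chevalley's extension theorem, there is a valuation ring $\mathcal O$ of $\mathbb C$ that contains $\mathbb Q(i)$ and has $q^{-1}$ in its maximal ideal. Its residue field $F$ contains $\mathbb Q(i)$.

The reduction 3.2 does not change the coordinates of the $a_j$ or of the vertices of $\Diamond_n$. Displaying only the $j$-th plane, we have
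$$b_j=\big[2q^{-1}:\big(1+q^{-2},-i(1-q^{-2})\big):q^{-1}\big],$$
so $b_j$ reduces to $S_j:=[0:(1,-i):0]$.

If $Z_{k,d}$ had a dome, then $(S_1-a_1)\wedge\dots\wedge(S_r-a_r)\wedge\Diamond_n$ would be a boundary in $\Ub_d(F)$. The operator $\Lambda$ deletes the first factor of this product together with the first plane. Applying Lemma 3.4 $r$ times, we find that $\Diamond_n$ is a boundary in $\Ub_n(F)$. As $n\geqslant1$, this contradicts Lemma 3.5.\done

\pt{4.5.~Theorem.} {\sl Let $d\geqslant1$. The complex $U(\R^d)$ is $(\lfloor d/2\rfloor-1)$-connected. For every nonzero commutative ring $A$,
$$\widetilde H_k(U(\R^d);A)\ne0\quad\text{if and only if}\quad\lfloor d/2\rfloor\leqslant k\leqslant d-1.$$
Thus, for $k<d$, all closed $k$-polyhedra in $\R^d$ have domes if and only if $d\geqslant2k+2$.}

\pt{Proof.} Theorems 4.1 and 4.4 cover all $k<d$, and there are no simplices of dimension greater than $d$. It remains to exclude a nonzero $d$-cycle. Among its simplices take one whose barycentre $z$ is farthest from the origin, and let $v_0,\dots,v_d$ be its vertices. Its $d+1$ mirror images (3.5.1) must occur in the cycle too. Their barycentres $z+\frac2d(z-v_j)$ are distinct and have average $z$. So one of them is farther from the origin than $z$, a contradiction.\done

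\medskip

For the unit sphere $S^{d-1}$, the complex $U(S^{d-1})$ is Vogtmann's Stiefel complex of orthonormal frames. Lower bounds of order $d/2$ for its connectivity are known \cite{Vo,Ha}. Our argument shows that this order is optimal and finds all the degrees in which there is homology.

\pt{4.6.~Corollary.} {\sl We have $\widetilde H_k(U(S^{d-1});A)\ne0$ if and only if $k<d\leqslant2k+2$.}

\pt{Proof.} The complex has dimension $d-1$, so Theorems 4.1 and 4.4 leave only the case $d=2k+2$. The unit sphere lies in the hyperplane $t=2s$, and this equation is preserved by the reduction and by $\pi$. Suppose that $Z_{k,d}$ bounds in $U(S^{d-1})$. The proof of Theorem 4.4 then shows that the empty simplex bounds a chain of $\Ub_0(F)$ whose vertices satisfy $t=2s$. There are no such vertices, because $ts=0$ in $\Ub_0(F)$.\done

\pt{4.7.~Remark.} For $r\geqslant1$, some condition on $\theta$ is necessary. If $\theta=\pi/2$, then $a_1$ and $b_1$ are adjacent, and replacing the factor $b_1-a_1$ by $a_1\wedge b_1$ gives a dome.

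\sect{5.~Isotropy of boundaries}

In this section $A=\Z$, $k<d\leqslant2k+1$, and $m:=d-k$. We construct a skew-symmetric $m$-form on the infinitesimal deformations of a closed $k$-polyhedron that vanishes on the deformations extending to a dome. As in \cite{AK}, the vanishing is deduced from the infinitesimal rigidity of a single simplex.

\pt{5.1.~Definition.} An \emph{infinitesimal flex} of a subcomplex of $U(\R^d)$ is a function $\xi$ from its vertices to $\R^d$ such that $\langle\xi(x)-\xi(y),x-y\rangle=0$ for every edge $\{x,y\}$. For $1\leqslant b\leqslant k+1$ put $w_b:=(-1)^{b-1}\big/\binom k{b-1}$. Up to a common factor, these are the weights in Fisher's unbiased estimators of cumulants. They satisfy
$$bw_b+(k+1-b)w_{b+1}=0\quad\text{for }1\leqslant b\leqslant k.\leqno{\mathbf{(5.1.1)}}$$
For an oriented simplex $\sigma=x_0\wedge\dots\wedge x_k$ and infinitesimal flexes $\xi_1,\dots,\xi_m$ define
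$$\omega_\sigma(\xi_1,\dots,\xi_m):=\sum_\varphi w_{|\varphi|}\det\big(x_1-x_0,\dots,x_k-x_0,\xi_1(x_{\varphi(1)}),\dots,\xi_m(x_{\varphi(m)})\big).$$
The sum is over all maps $\varphi:\{1,\dots,m\}\to\{0,\dots,k\}$, and $|\varphi|$ is the size of the image. The expression is skew-symmetric in the vertices and in the flexes. We define $\omega_Z$ for any $k$-chain $Z$ by linearity.

For $k=1$, $d=3$ we get $\omega_\sigma=\det\big(x_1-x_0,\xi_1(x_1)-\xi_1(x_0),\xi_2(x_1)-\xi_2(x_0)\big)$. In this case $\omega_Z$ is a multiple of the Kapovich--Millson form \cite{KM}, and the next proposition is the equilateral case of \cite[Theorem 4.3]{AK}.

\pt{5.2.~Proposition.} {\sl If $Z=\partial c$ and $\xi_1,\dots,\xi_m$ are infinitesimal flexes of the support of $c$, then $\omega_Z(\xi_1,\dots,\xi_m)=0$.}

\pt{Proof.} By linearity, we may assume that $c=x_0\wedge\dots\wedge x_{k+1}$. Place the origin so that $\sum x_j=0$. Let $T$ be the span of the $x_j$, so that $\dim T^\perp=m-1$. Write $\xi_l(x_j)=t_{lj}+y_{lj}$ with $t_{lj}\in T$ and $y_{lj}\in T^\perp$.

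Orient the facet opposite to $x_i$ as in $\partial c$. Since the simplex is regular, the determinant in $T$ of its $k$ edge vectors and a vector $t$ equals $\gamma\langle x_i,t\rangle$, with $\gamma$ independent of $i$. So the determinant corresponding to this facet and to a map $\varphi$ avoiding the value $i$ equals
$$\gamma\sum_{l=1}^m(-1)^{l-1}\langle x_i,t_{l\varphi(l)}\rangle\det\big(y_{l'\varphi(l')}\big)_{l'\ne l}.$$

Fix $l$ and the values $\varphi(l')$ for $l'\ne l$. Let $I$ be the set of these values, let $J$ be its complement in $\{0,\dots,k+1\}$, and let $b:=|I|\leqslant m-1\leqslant k$. Summing over $i$ and over $j=\varphi(l)$, we see that it suffices to prove
$$\sum_{i\in J}\Big(w_b\sum_{j\in I}\langle x_i,t_{lj}\rangle+w_{b+1}\sum_{j\in J\smallsetminus\{i\}}\langle x_i,t_{lj}\rangle\Big)=0,\leqno{\mathbf{(5.2.1)}}$$
where the first term is absent if $b=0$.

The vectors $t_{lj}$ form an infinitesimal flex of the simplex inside $T$. A simplex is infinitesimally rigid, so $t_{lj}=\alpha x_j+v$ with $\alpha$ skew-symmetric and $v\in T$. Put $x_J:=\sum_{i\in J}x_i=-\sum_{j\in I}x_j$. The contribution of $\alpha$ to (5.2.1) is a multiple of $\langle x_J,\alpha x_J\rangle=0$. The contribution of $v$ is $\big(bw_b+(k+1-b)w_{b+1}\big)\langle x_J,v\rangle$. It vanishes by (5.1.1) if $b\geqslant1$, and because $x_J=0$ if $b=0$.\done

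\pt{5.3.~A family on which the form is nonzero.} Let $d=2k+1$ and $k\geqslant1$. For $u=(u_0,\dots,u_k)$ near $0$, let $z_0,\dots,z_k\in\R^k$ be the vertices of a simplex with $|z_i-z_j|^2=2-u_i^2-u_j^2$. We normalize it so that $z_0=0$ and the matrix $(z_1,\dots,z_k)$ is triangular with positive diagonal. Its coordinates are then analytic functions of the $u_j^2$, obtained by field operations and square roots. Let $e_0,\dots,e_k$ be the standard basis of $\R^{k+1}$. For positive $u_j$ put
$$x_j^\pm:=(z_j,\pm u_je_j)\in\R^k\oplus\R^{k+1},\qquad Z(u):=(x_0^+-x_0^-)\wedge\dots\wedge(x_k^+-x_k^-).$$
This is a closed $k$-polyhedron, and the partial derivatives $\partial_l:=\partial/\partial u_l$ of its vertices are infinitesimal flexes.

\pt{5.4.~Lemma.} {\sl For all sufficiently small positive $u_j$, we have $\omega_{Z(u)}(\partial_0,\dots,\partial_k)\ne0$.}

\pt{Proof.} The reflection along $e_j$ interchanges $x_j^\pm$, respects the flexes, and changes the sign of determinants. So all $2^{k+1}$ simplices of $Z(u)$ contribute equally. The contribution of $x_0^+\wedge\dots\wedge x_k^+$ extends continuously to $u=0$. There $\partial_lx_j^+=(0,\delta_{lj}e_j)$, so only one $\varphi$ survives. It gives $w_{k+1}\det(z_1,\dots,z_k)\ne0$.\done

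\medskip

Two closed polyhedra are \emph{cobordant} if their difference has a dome. Miranda \cite{Mi} proved that some polygons in $\R^3$ are not orientably cobordant to any rhombus. In all dimensions we have the following

\pt{5.5.~Theorem.} {\sl For all $k\geqslant1$ and $M\geqslant0$, there is a closed oriented $k$-polyhedron in $\R^{2k+1}$ that is not cobordant to any closed oriented polyhedron with at most $M$ vertices.}

\pt{Proof.} Let $d=2k+1$. Choose algebraically independent small positive numbers $u^s_l$, where $0\leqslant s\leqslant dM$ and $0\leqslant l\leqslant k$, and put $Z:=\sum_sZ(u^s)$. The partial derivatives with respect to the $u^s_l$ extend to derivations $D^s_l$ of the field $\R$. Any derivation of $\R$ kills the number $2$. Applied to coordinates, it is therefore an infinitesimal flex of the whole complex $U(\R^d)$. On the vertices of $Z(u^s)$, the flex $D^s_l$ equals $\partial_l$, and $D^{s'}_l$ vanishes for $s'\ne s$.

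Suppose that $Z$ is cobordant to $Z'$ with at most $M$ vertices. These vertices have at most $dM$ coordinates. So some real combination $D=\sum_s\lambda_sD^s_0$, with $\lambda_t\ne0$ for some $t$, kills all of them. By Proposition 5.2,
$$0=\omega_{Z'}(D,D^t_1,\dots,D^t_k)=\omega_Z(D,D^t_1,\dots,D^t_k)=\lambda_t\,\omega_{Z(u^t)}(\partial_0,\dots,\partial_k).$$
This contradicts Lemma 5.4.\done

\sect{6.~An application to a question of K. Piterman and V. Welker}

Let $\mathbb K$ be a field with a nontrivial involution, and let $V$ be a finite-dimensional $\mathbb K$-vector space with a nondegenerate Hermitian form $\Psi$. The \emph{frame complex} $\mathcal F(V)$ has the non-isotropic lines as vertices and the sets of pairwise orthogonal lines as simplices. Piterman and Welker \cite{PW} proved that it is simply connected for $\dim V\geqslant5$, with one exception over $\mathbb F_4$. They left open the following case.

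\pt{Question of Piterman and Welker.} {\sl Is $\mathcal F(V)$ simply connected when $\dim V=4$ and $|\mathbb K|\geqslant16$?}

\medskip

Over $\mathbb F_{q^2}$ with $q\geqslant\dim V$, they showed that the reduced rational homology vanishes up to degree $\dim V-3$. The argument of Theorem 4.4 shows that global fields behave differently.

\pt{6.1.~Theorem.} {\sl Let $\mathbb K$ be a global field and let $\dim V=2r\geqslant2$. Then $\widetilde H_{r-1}(\mathcal F(V);A)\ne0$ for every nonzero commutative ring $A$. In particular, $\mathcal F(V)$ is not simply connected when $\dim V=4$.}

\pt{Proof.} Choose an orthogonal basis $e_1,\dots,e_{2r}$, and let $V_j$ be the span of $e_{2j-1},e_{2j}$. By Chebotarev's theorem, infinitely many primes of the fixed field $\mathbb K_0$ are inert in $\mathbb K$. Take one at which all $\Psi(e_l,e_l)$ are units. Reducing the lattice spanned by the basis, we get a nondegenerate Hermitian space $\overline V=\overline V_1\oplus\dots\oplus\overline V_r$ over a finite field $\mathbb F_{q^2}$.

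The norm $\mathbb F_{q^2}\to\mathbb F_q$ is surjective, so each $\overline V_j$ contains an isotropic line $S_j$. It is the reduction of a line $b_j=\mathbb K(e_{2j-1}+\lambda e_{2j})$ with $\lambda$ a unit. We may assume that $b_j$ is not isotropic. Otherwise we multiply $\lambda$ by an element of $\mathbb K_0\smallsetminus\{\pm1\}$ that reduces to $1$. Put $a_j:=\mathbb Ke_{2j-1}$ and consider the cycle
$$Z:=(b_1-a_1)\wedge\dots\wedge(b_r-a_r)$$
of $\mathcal F(V)$.

For a Hermitian space $W$, let $\overline{\mathcal F}(W)$ be the complex of pairwise orthogonal lines in which isotropic lines are also allowed. Reduction is a simplicial map $\mathcal F(V)\to\overline{\mathcal F}(\overline V)$. The link of an isotropic line $S$ consists of the other lines in $S^\perp$, and it projects simplicially to $\overline{\mathcal F}(S^\perp/S)$. So we have an operator $\Lambda$ as in 3.3, and Lemma 3.4 holds with the same proof.

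The reduction of $Z$ is $(S_1-\bar a_1)\wedge\dots\wedge(S_r-\bar a_r)$, where $\bar a_j\ne S_j$. Since $S_1^\perp/S_1=\overline V_2\oplus\dots\oplus\overline V_r$, the operator $\Lambda$ for $S_1$ deletes the first factor. If $Z$ were a boundary, then after $r$ such steps the empty simplex would be a boundary in $\overline{\mathcal F}(0)$. But this complex has no vertices.\done

\medskip

The proof needs a nontrivial valuation, so it does not decide the question for finite $\mathbb K$.

\end{document}
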